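\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\usepackage[margin=1in]{geometry}

\allowdisplaybreaks

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{rem}[thrm]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\bt}{\beta}
\newcommand{\lb}{\lambda}
\newcommand{\f}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Factor systems and crossed module extensions]{Factor systems and the classification\\ of crossed module extensions by $F$-inverse monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Dokuchaev, Khrypchenko and Makuta: if $A$ is a module over an $F$-inverse monoid $T$, then $H^3_\le(T^1,A^1)$ classifies the admissible crossed module extensions of $A$ by $T$. Surjectivity and injectivity both come from one crossed product construction, and neither free groups nor normalized cocycles are used. The proof also shows that every crossed module extension of $A$ by $T$ is equivalent to an admissible one.
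\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

For a group $G$ and a $G$-module $A$, the elements of $H^3(G,A)$ are represented by exact sequences $A\to N\to S\to G$ whose middle map is a crossed module. The underlying calculus of factor sets was developed by Eilenberg and Mac Lane~\cite{EM,MacLane}. The classification itself is attributed to Gerstenhaber~\cite{Gerstenhaber}, and its version in all degrees to Holt~\cite{Holt} and Huebschmann~\cite{Huebschmann}. In the usual proof, sketched in~\cite[IV.5]{Brown} and written out by Thomas~\cite{Thomas}, a cocycle is realized with $S$ a free group. Freeness then provides both the action of $S$ on $N$ and the comparison with any other sequence of the same class.

A cohomology of inverse semigroups was introduced by Lausch~\cite{Lausch}, and its order-preserving variant $H^n_\le(T^1,A^1)$ was studied by Dokuchaev and Khrypchenko~\cite{DK3} in connection with partial group actions. Dokuchaev, Khrypchenko and Makuta~\cite{DKM} defined crossed module extensions in this setting. They proved that for an $F$-inverse monoid $T$ the set $\cE_\le(T,A)$ of classes of \textit{admissible} extensions is in bijection with $H^3_\le(T^1,A^1)$. Their proof, the only one known to us, adapts the free group method, with an $E$-unitary cover of $T$ in the role of $S$. This cover is not free. Hence, once the cocycles have been normalized, the action and the comparison maps have to be defined by recursion on words and verified through a long series of inductions.

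The proof given here involves no covers, words or normalization. After fixing notation in Section~\ref{sec-prelim}, we define in Section~\ref{sec-systems} a \textit{factor system} $(N,\lb,F)$ for a $3$-cocycle $c$. It records the part of an extension that can be seen inside $N$. In Section~\ref{sec-E-to-H} we attach factor systems, and thereby a class in $H^3_\le(T^1,A^1)$, to every extension, admissible or not. The $F$-inverse hypothesis enters only through the lifting property of Lemma~\ref{lifting}. In Section~\ref{sec-Z-to-E} we turn any factor system into an extension by means of a crossed product. After this it is enough to write down two factor systems. The formula $F(x,y)(t)=c(t,x,y)$ defines one on a module of functions, and this gives surjectivity. The product of two factor systems for $c$ is again a factor system for $c$, and in Section~\ref{sec-bijection} this gives injectivity. The result is Theorem~\ref{main}. Remark~\ref{arbitrary-T} records what the same argument proves for an arbitrary inverse semigroup.

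The ingredients have classical antecedents. The calculations in Lemmas~\ref{cocycle}, \ref{lifting-to-factor} and~\ref{one-class} go back to~\cite{EM,MacLane}, and they are carried out for inverse semigroups in~\cite[Section 3]{DKM}. The semigroup of Proposition~\ref{crossed-product} is an unnormalized form of the crossed product of~\cite{Lausch}; see also~\cite{DK2}. Realizing a $3$-cocycle in a larger module, where it becomes a coboundary, is dimension shifting. It is in the spirit of Holt's argument with $\delta$-functors, and for Lie algebras it is Wagemann's ``principal construction''~\cite[Section 2]{Wagemann}. Our product of factor systems is a relative of the product of kernels in~\cite{EM}. The pair of morphisms that it produces is the analogue of a butterfly in the sense of Noohi~\cite[Section 6]{Noohi}. Butterflies are related to third cohomology classes in~\cite[Section 6]{CMMV}, and they are used to prove injectivity for Lie algebras in~\cite[Section 3.3]{LW}. Our contribution is to put these devices into an order-preserving form over inverse semigroups, in which they replace the constructions of~\cite[Sections 4 and 5]{DKM}. The proofs rely on no result of the papers just cited.

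\section{Preliminaries}\label{sec-prelim}

We use the following elementary facts, for which see~\cite{Lawson}. A regular semigroup with commuting idempotents is inverse. In an inverse semigroup we write $\br(s)=ss^{-1}$ and $\bd(s)=s^{-1}s$. The relation $s\le t$ means that $s=et$ for some idempotent $e$, or equivalently that $s=\br(s)t$. It is preserved by products, by inversion and by homomorphisms. Comparable elements of a subgroup are equal.

A \textit{semilattice of groups} is an inverse semigroup $N$ with central idempotents. It is the disjoint union of the groups $N_e=\{n\mid\br(n)=e\}$, and $N_eN_f\subseteq N_{ef}$. A product whose value lies in $N_e$ does not change when each factor is multiplied by $e$, so it can be evaluated in the group $N_e$. All cancellations below are made in this way.

Throughout, $T$ is an inverse semigroup and $E$ is its semilattice of idempotents. An inverse semigroup is \textit{over $E$} if its semilattice of idempotents has been identified with $E$. A homomorphism $p$ between two such semigroups is \textit{over $E$} if it fixes $E$ pointwise. In this case $\br(p(s))=\br(s)$ and $\bd(p(s))=\bd(s)$.

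We also fix a \textit{$T$-module} $A$. This is a commutative inverse semigroup over $E$ with an action $a\mapsto{}^xa$ of $T$ by endomorphisms, such that ${}^ea=ea$ and ${}^xe=xex^{-1}$ for $e\in E$. Order $T^n$ coordinatewise. The order-preserving maps $c:T^n\to A$ with $c(x_1,\dots,x_n)\in A_{\br(x_1\cdots x_n)}$ form an abelian group $C^n_\le(T^1,A^1)$ under pointwise multiplication. The subgroup $Z^3_\le(T^1,A^1)$ of $C^3_\le(T^1,A^1)$ is defined by the identity
\begin{align}\label{cocycle-id}
c(tx,y,z)\,c(t,x,yz)={}^tc(x,y,z)\,c(t,x,y)\,c(t,xy,z),
\end{align}
and $H^3_\le(T^1,A^1)$ is its quotient by the subgroup of all
\begin{align}\label{coboundary}
(\delta^2u)(x,y,z)={}^xu(y,z)\,u(xy,z)^{-1}u(x,yz)\,u(x,y)^{-1},\qquad u\in C^2_\le(T^1,A^1).
\end{align}

Finally, an inverse monoid is \textit{$F$-inverse} if each of its elements $x$ lies below exactly one maximal element, written $\max x$. In such a monoid $x\le y$ implies $\max x=\max y$.

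\section{Crossed module extensions and factor systems}\label{sec-systems}

We first restate the definitions of~\cite{DKM}, with all the semilattices identified with $E$.

\begin{defn}\label{ext-defn}
A \textit{crossed module extension} of the $T$-module $A$ by $T$, or simply an \textit{extension}, is a sequence
\begin{align*}
X:\quad A\subseteq N\xrightarrow{\bt}S\xrightarrow{\pi}T
\end{align*}
of inverse semigroups and homomorphisms over $E$, together with an action $n\mapsto{}^sn$ of $S$ on $N$ by endomorphisms. Here $N$ is a semilattice of groups, and for all $e\in E$, $s\in S$, $m,n\in N$ and $a\in A$ one requires the crossed module axioms
\begin{enumerate}[label=(CM\arabic*),leftmargin=2cm]
\item\label{CM1} ${}^en=en$;
\item\label{CM2} ${}^se=ses^{-1}$;
\item\label{CM3} ${}^{\bt(m)}n=mnm^{-1}$;
\item\label{CM4} $\bt({}^sn)=s\bt(n)s^{-1}$;
\end{enumerate}
and the conditions
\begin{enumerate}[label=(E\arabic*),leftmargin=2cm]
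\item\label{E1} $\pi$ is surjective, $\pi^{-1}(E)=\bt(N)$ and $\bt^{-1}(E)=A$;
\item\label{E2} ${}^sa={}^{\pi(s)}a$.
\end{enumerate}
A \textit{morphism} $X\to X'$ is a pair of homomorphisms $\f_1:N\to N'$ and $\f_2:S\to S'$ with
\begin{align}\label{morphism}
\f_1|_A=\id,\qquad \bt'\circ\f_1=\f_2\circ\bt,\qquad \pi'\circ\f_2=\pi,\qquad \f_1({}^sn)={}^{\f_2(s)}\f_1(n).
\end{align}
Two extensions are \textit{equivalent} if they are joined by a finite chain of morphisms pointing in either direction. The equivalence classes form the set $\cE(T,A)$.
\end{defn}

\begin{defn}
A \textit{transversal} of a homomorphism $p:P\to Q$ is a map $\tau:p(P)\to P$ with $p\circ\tau=\id$. An extension is \textit{admissible} if each of $\bt$ and $\pi$ has an order-preserving transversal taking idempotents to idempotents. The classes containing an admissible extension form the subset $\cE_\le(T,A)$ of $\cE(T,A)$.
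\end{defn}

\begin{rem}\label{idempotents-free}
The requirement on idempotents may be omitted. If $\tau$ is an order-preserving transversal, then so is $q\mapsto\tau(\br(q))^{-1}\tau(q)$, and the latter takes idempotents to idempotents.
\end{rem}

\begin{rem}
These definitions differ from those of~\cite{DKM} only in notation. There the three maps of the sequence are bijective on idempotents, and we use them to make the identifications. The endomorphisms $n\mapsto{}^sn$ are required there to be relatively invertible. This is automatic by \ref{CM1} and \ref{CM2}, the relative inverse being the action of $s^{-1}$ and the associated idempotent being $\bd(s)$. Our identifications and \ref{E2} say that the sequence induces the given module structure on $A$. By \eqref{morphism} this property passes along morphisms in both directions, so imposing it on every term of a chain does not alter the equivalence.
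\end{rem}

\begin{lem}\label{basic}
Every extension has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{b1} For $m,n\in N$ one has $\bt(m)=\bt(n)$ if and only if $m\in A_{\br(n)}n$.
\item\label{b2} Let $\pi(s')=\pi(s)$. Then $s's^{-1}\in\bt(N)$. Moreover, $\bt(n)=s's^{-1}$ if and only if $n\in N_{\br(s)}$ and $s'=\bt(n)s$.
\item\label{b3} $A$ is central in $N$, one has $s\bt(n)=\bt({}^sn)s$, and the map $(s,n)\mapsto{}^sn$ is order-preserving.
\end{enumerate}
\end{lem}
\begin{proof}
By \ref{E1} the restriction of $\bt$ to the group $N_e$ has kernel $A_e$. Since $\bt$ preserves $\br$, we get \ref{b1}. In \ref{b2} we have $\pi(s's^{-1})=\br(s)$, so $s's^{-1}$ belongs to $\bt(N)$ and its preimages lie in $N_{\br(s)}$. As $\bd(s')=\bd(s)$, the two equations are obtained from each other by multiplying on the right by $s$ and by $s^{-1}$.

If $a\in A_e$, then $\bt(a)=e$, so $ana^{-1}=en$ by \ref{CM1} and \ref{CM3}. Thus $an=na$. Next, $\bt({}^sn)s=s\bt(n)\bd(s)=s\bt(n)$ by \ref{CM4}, because $E$ is central in $\bt(N)$. Finally, ${}^{es}(fn)=e\cdot sfs^{-1}\cdot{}^sn\le{}^sn$ for $e,f\in E$.
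\end{proof}

\begin{defn}
Let $c\in C^3_\le(T^1,A^1)$. A \textit{factor system for $c$} is a triple $(N,\lb,F)$ of the following kind. The semigroup $N$ is a semilattice of groups over $E$ containing $A$ as a central subsemigroup. For each $x\in T$, the map $\lb_x$ is an endomorphism of $N$ extending $a\mapsto{}^xa$. The map $F:T^2\to N$ is order-preserving, with $F(x,y)\in N_{\br(xy)}$. For all $e\in E$, $x,y,z\in T$ and $n\in N$ one requires
\begin{enumerate}[label=(FS\arabic*),leftmargin=2cm]
\item\label{FS1} $\lb_e(n)=F(e,e)\,n\,F(e,e)^{-1}$;
\item\label{FS2} $\lb_x(\lb_y(n))=F(x,y)\lb_{xy}(n)F(x,y)^{-1}$;
\item\label{FS3} $\lb_x(F(y,z))F(x,yz)=c(x,y,z)F(x,y)F(xy,z)$.
\end{enumerate}
\end{defn}

Since $E\subseteq A$, we have $\lb_x(e)=xex^{-1}$, and hence $\lb_x(N_e)\subseteq N_{xex^{-1}}$.

\begin{lem}\label{cocycle}
If $c$ admits a factor system, then $c\in Z^3_\le(T^1,A^1)$.
\end{lem}
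\begin{proof}
Put
\[
L=\lb_t\bigl(\lb_x(F(y,z))F(x,yz)\bigr)F(t,xyz),\qquad R=F(t,x)F(tx,y)F(txy,z).
\]
Applying \ref{FS3} inside the brackets, and then twice more, gives
\begin{align*}
L={}^tc(x,y,z)\,\lb_t(F(x,y))\lb_t(F(xy,z))F(t,xyz)={}^tc(x,y,z)\,c(t,xy,z)\,c(t,x,y)R.
\end{align*}
If instead we begin with the last two factors, we obtain
\begin{align*}
L&=c(t,x,yz)\,\lb_t(\lb_x(F(y,z)))F(t,x)F(tx,yz) && \text{(by \ref{FS3})}\\
&=c(t,x,yz)\,F(t,x)\lb_{tx}(F(y,z))F(tx,yz) && \text{(by \ref{FS2})}\\
&=c(t,x,yz)\,c(tx,y,z)R. && \text{(by \ref{FS3})}
\end{align*}
Cancelling $R$ in $N_{\br(txyz)}$ yields \eqref{cocycle-id}.
\end{proof}

\section{From \texorpdfstring{$\cE(T,A)$}{E(T,A)} to \texorpdfstring{$H^3_\le(T^1,A^1)$}{order-preserving cohomology}}\label{sec-E-to-H}

In this section $T$ is an $F$-inverse monoid. A chain of morphisms between two admissible extensions may pass through non-admissible ones, so we attach a cohomology class to every extension.

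\begin{lem}\label{lifting}
Let $p:P\to Q$ be a homomorphism over $E$ and $g:T^k\to p(P)$ an order-preserving map. Then $g=p\circ\tilde g$ for some order-preserving $\tilde g:T^k\to P$.
\end{lem}
\begin{proof}
Choose any map $g_0:T^k\to P$ with $p\circ g_0=g$, and set $\tilde g(\bx)=\br(g(\bx))\,g_0(\max\bx)$, where $\max$ is taken coordinatewise. Since $g(\bx)\le g(\max\bx)$, we have $p(\tilde g(\bx))=\br(g(\bx))g(\max\bx)=g(\bx)$. If $\bx\le\by$, then $\max\bx=\max\by$ and $\br(g(\bx))\le\br(g(\by))$, whence $\tilde g(\bx)\le\tilde g(\by)$.
\end{proof}

\begin{defn}
A \textit{lifting system} of an extension $X$ is a pair $(\rho,F)$, where $\rho:T\to S$ is an order-preserving transversal of $\pi$ and $F:T^2\to N$ is an order-preserving map such that
\begin{align}\label{rho-F}
F(x,y)\in N_{\br(xy)},\qquad \rho(x)\rho(y)=\bt(F(x,y))\rho(xy).
\end{align}
\end{defn}

By Lemma~\ref{basic}\ref{b2}, condition \eqref{rho-F} says that $F$ lifts the order-preserving map $(x,y)\mapsto\rho(x)\rho(y)\rho(xy)^{-1}$, which takes values in $\bt(N)$. Hence every extension has a lifting system: apply Lemma~\ref{lifting} first to $\pi$ and $\id_T$, and then to $\bt$ and this map.

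Given a lifting system, we put $\lb_x(n)={}^{\rho(x)}n$. From \eqref{rho-F} and Lemma~\ref{basic}\ref{b3} we get
\begin{align}
\rho(e)&=\bt(F(e,e)),\label{rho(e)}\\
\bt(m)\rho(x)\cdot\bt(n)\rho(y)&=\bt\bigl(m\lb_x(n)F(x,y)\bigr)\rho(xy)\label{mult-rule}
\end{align}
for $e\in E$, $x,y\in T$ and $m,n\in N$.

\begin{lem}\label{lifting-to-factor}
The triple $(N,\lb,F)$ is a factor system for a unique $c\in Z^3_\le(T^1,A^1)$, which we call the cocycle of $(\rho,F)$.
\end{lem}
\begin{proof}
By \ref{E2}, $\lb_x$ extends the action of $x$ on $A$. In view of \ref{CM3}, conditions \ref{FS1} and \ref{FS2} follow from \eqref{rho(e)} and \eqref{rho-F}. The two bracketings of $\rho(x)\rho(y)\rho(z)$ give
\[
\bt\bigl(\lb_x(F(y,z))F(x,yz)\bigr)\rho(xyz)=\bt\bigl(F(x,y)F(xy,z)\bigr)\rho(xyz).
\]
Both arguments of $\bt$ lie in $N_{\br(xyz)}$, so multiplication by $\rho(xyz)^{-1}$ shows that they have the same image. Therefore
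\begin{align}\label{c-formula}
c(x,y,z)=\lb_x(F(y,z))F(x,yz)F(xy,z)^{-1}F(x,y)^{-1}
\end{align}
lies in $A_{\br(xyz)}$, and it is the only element of this group satisfying \ref{FS3}. Each factor in \eqref{c-formula} is an order-preserving function of $(x,y,z)$. Thus $c\in C^3_\le(T^1,A^1)$, and Lemma~\ref{cocycle} applies.
\end{proof}

\begin{lem}\label{one-class}
The cocycles of the lifting systems of $X$ are exactly the members of a single class $\kappa(X)\in H^3_\le(T^1,A^1)$.
\end{lem}
\begin{proof}
Let $(\rho,F)$ have cocycle $c$. By Lemma~\ref{basic}\ref{b1}, the lifting systems with the same $\rho$ are the pairs $(\rho,uF)$ with $u\in C^2_\le(T^1,A^1)$ arbitrary. As $A$ is central, \eqref{coboundary} and \eqref{c-formula} show that the cocycle of $(\rho,uF)$ is $c\cdot\delta^2u$. So these systems produce precisely the class of $c$.

It remains to show that any other order-preserving transversal $\rho'$ of $\pi$ belongs to a lifting system with cocycle $c$. By Lemmas~\ref{lifting} and~\ref{basic}\ref{b2}, the map $x\mapsto\rho'(x)\rho(x)^{-1}$ has an order-preserving lift $x\mapsto v_x\in N_{\br(x)}$, and $\rho'(x)=\bt(v_x)\rho(x)$. Set
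\[
F'(x,y)=v_x\lb_x(v_y)F(x,y)v_{xy}^{-1}.
\]
This map is order-preserving, and $(\rho',F')$ is a lifting system by \eqref{mult-rule}. By \ref{CM3} we have $\lb'_x(n)=v_x\lb_x(n)v_x^{-1}$. Writing $w=v_x\lb_x(v_y)\lb_x(\lb_y(v_z))$, we find
\begin{align*}
\lb'_x(F'(y,z))F'(x,yz)&=v_x\lb_x\bigl(v_y\lb_y(v_z)F(y,z)v_{yz}^{-1}\bigr)\lb_x(v_{yz})F(x,yz)v_{xyz}^{-1}\\
&=w\,\lb_x(F(y,z))F(x,yz)\,v_{xyz}^{-1},\\
F'(x,y)F'(xy,z)&=v_x\lb_x(v_y)F(x,y)\lb_{xy}(v_z)F(xy,z)v_{xyz}^{-1}\\
&=w\,F(x,y)F(xy,z)\,v_{xyz}^{-1}. && \text{(by \ref{FS2})}
\end{align*}
Since $c(x,y,z)$ is central, \ref{FS3} holds for $(\lb',F')$ with the same $c$.
\end{proof}

\begin{prop}\label{kappa}
The rule $X\mapsto\kappa(X)$ induces a map $\kappa:\cE(T,A)\to H^3_\le(T^1,A^1)$.
\end{prop}
\begin{proof}
Let $(\f_1,\f_2):X\to X'$ be a morphism and $(\rho,F)$ a lifting system of $X$. By \eqref{morphism}, the pair $(\f_2\circ\rho,\f_1\circ F)$ is a lifting system of $X'$. Applying $\f_1$ to \eqref{c-formula}, we see that it has the same cocycle.
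\end{proof}

If $\sigma$ is an order-preserving transversal of $\bt$, one can take $F(x,y)=\sigma(\rho(x)\rho(y)\rho(xy)^{-1})$. Hence on admissible extensions $\kappa$ is the map considered in~\cite[Section 3]{DKM}.

\section{From \texorpdfstring{$Z^3_\le(T^1,A^1)$}{cocycles} to admissible extensions}\label{sec-Z-to-E}

In this section $T$ may be any inverse semigroup.

\subsection{From a factor system to an extension}

Let $(N,\lb,F)$ be a factor system for $c$. We abbreviate $\omega_e=F(e,e)$.

\begin{lem}\label{F-on-E}
For $e\in E$ and $x\in T$ one has $F(e,x)=c(e,e,x)\omega_e$ and $F(x,e)=c(x,e,e)^{-1}\lb_x(\omega_e)$.
\end{lem}
\begin{proof}
We have $F(e,ex)=F(e,x)$ and $F(xe,e)=F(x,e)$, since in each case the two elements are comparable and lie in the same group. Together with \ref{FS1}, this turns \ref{FS3} for the triples $(e,e,x)$ and $(x,e,e)$ into
\begin{align*}
\omega_eF(e,x)\omega_e^{-1}F(e,x)&=c(e,e,x)\omega_eF(e,x),\\
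\lb_x(\omega_e)F(x,e)&=c(x,e,e)F(x,e)F(x,e).
\end{align*}
Now cancel $\omega_eF(e,x)$ in the first equality and $F(x,e)$ in the second.
\end{proof}

Let $S$ be the set of symbols $[n,x]$, where $x\in T$ and $n\in N_{\br(x)}$, subject to $[an,x]=[n,x]$ for $a\in A_{\br(x)}$. Define
\begin{align}
[m,x][n,y]&=[m\lb_x(n)F(x,y),xy], & {}^{[n,x]}k&=n\lb_x(k)n^{-1},\label{S-mult}\\
\bt(k)&=[k\omega_e^{-1},e], & \pi([n,x])&=x,\label{S-maps}
\end{align}
where $e\in E$ and $k\in N_e$. The formulas do not depend on representatives, since $A$ is central and is stable under each $\lb_x$.

\begin{prop}\label{crossed-product}
Formulas \eqref{S-mult} and \eqref{S-maps} define an extension $X(N,\lb,F)$. It has a lifting system with cocycle $c$.
\end{prop}
\begin{proof}
\textit{The semigroup $S$.} The products $([m,x][n,y])[k,z]$ and $[m,x]([n,y][k,z])$ have first entries
\[
m\lb_x(n)\lb_x(\lb_y(k))\,F(x,y)F(xy,z)\quad\text{and}\quad m\lb_x(n)\lb_x(\lb_y(k))\,\lb_x(F(y,z))F(x,yz),
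\]
where \ref{FS2} was used for the former. By \ref{FS3} these differ by the factor $c(x,y,z)\in A_{\br(xyz)}$. So $S$ is a semigroup, and $\pi$ is a surjective homomorphism. For $k\in N_e$, Lemma~\ref{F-on-E} and \ref{FS1} give
\begin{align}\label{beta-mult}
\bt(k)[n,x]=[kn,ex],\qquad [n,x]\bt(k)=[n\lb_x(k),xe].
\end{align}
If also $l\in N_f$, then $\bt(k)\bt(l)=[kl\omega_f^{-1},ef]=\bt(kl)$, because $\omega_{ef}\le\omega_f$. Thus $\bt$ is a homomorphism.

It maps the group $N_e$ onto $\pi^{-1}(e)$ with kernel $A_e$. Consequently the idempotents of $S$ are exactly the elements $\bt(e)$, $e\in E$. They commute, and after identifying them with $E$ we have \ref{E1}. Given $s=[n,x]$, take any $s'\in\pi^{-1}(x^{-1})$. Then $ss'=\bt(k)$ with $k\in N_{\br(x)}$, and
\[
s\cdot s'\bt(k^{-1})\cdot s=\bt(\br(x))s=s
\]
by \eqref{beta-mult}. Hence $S$ is regular, and therefore inverse.

\textit{The action.} Each map $k\mapsto{}^sk$ is an endomorphism of $N$, and ${}^s({}^{s'}k)={}^{ss'}k$ for all $s,s'\in S$ by \ref{FS2}. Condition \ref{FS1} gives \ref{CM3}, which contains \ref{CM1} as the case $m=e$. For $a\in A$ we have ${}^{[n,x]}a=\br(x)\,{}^xa={}^xa$. This is \ref{E2}, which contains \ref{CM2} as the case $a=e$. For $s=[n,x]$ and $k\in N_e$ we have ${}^sk\in N_{xex^{-1}}$, so \eqref{beta-mult} gives
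\[
\bt({}^sk)s=[n\lb_x(k),xe]=s\bt(k).
\]
Since $xex^{-1}\le\br(s)$, multiplication by $s^{-1}$ on the right yields \ref{CM4}.

\textit{The lifting system.} Put $\rho(x)=[\br(x),x]$. By \eqref{beta-mult} we have $\rho(ex)=e\rho(x)$, so $\rho$ is an order-preserving transversal of $\pi$. Moreover,
\[
\rho(x)\rho(y)=[F(x,y),xy]=\bt(F(x,y))\rho(xy),\qquad {}^{\rho(x)}k=\lb_x(k).
\]
Thus $(\rho,F)$ is a lifting system, and its factor system is the given one.
\end{proof}

\begin{lem}\label{admissible}
Suppose that there is an order-preserving map $\ve:N\to A$ with $\ve(n)\in A_e$ and $\ve(an)=a\ve(n)$ whenever $n\in N_e$ and $a\in A_e$. Then $X(N,\lb,F)$ is admissible.
\end{lem}
\begin{proof}
By Lemma~\ref{basic}\ref{b1}, the formula $\sigma(\bt(n))=\ve(n)^{-1}n$ defines a transversal of $\bt$. It is order-preserving, because every element below $\bt(n)$ has the form $\bt(en)$ with $e\in E$, and $en\le n$. Proposition~\ref{crossed-product} provides an order-preserving transversal of $\pi$, so Remark~\ref{idempotents-free} applies.
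\end{proof}

\subsection{From a cocycle to a factor system}

We use an order-preserving analogue of the coinduced module. For $e\in E$ put
\[
I_e=\{\phi:Te\to A\mid \phi\text{ is order-preserving and }\phi(t)\in A_{\br(t)}\text{ for all }t\in Te\}.
\]
This is an abelian group under pointwise multiplication. We multiply $\phi\in I_e$ and $\psi\in I_f$ pointwise on their common domain $Te\cap Tf=Tef$. Then $I=\bigsqcup_{e\in E}I_e$ becomes a semilattice of abelian groups, whose natural order is restriction of functions.

If $a\in A_e$ and $t\in Te$, then ${}^ta\in A_{tet^{-1}}=A_{\br(t)}$. So the function $t\mapsto{}^ta$ belongs to $I_e$, and its value at $e$ is $a$. This defines an injective homomorphism $A\to I$ which is bijective on idempotents, and we treat it as an inclusion.

For $x\in T$ and $\phi\in I_e$ define $\lb_x(\phi)\in I_{xex^{-1}}$ by
\[
\lb_x(\phi)(t)=\phi(tx),\qquad t\in Txex^{-1}.
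\]
This makes sense, since for such $t$ we have $tx\in Te$ and $\br(tx)=\br(t)$. Directly from the formula, $\lb_x$ is an endomorphism of $I$ extending $a\mapsto{}^xa$, and
\begin{align}\label{I-module}
\lb_x\circ\lb_y=\lb_{xy},\qquad \lb_f(\phi)=f\phi\quad(f\in E).
\end{align}

\begin{prop}\label{realization}
Every $c\in Z^3_\le(T^1,A^1)$ is the cocycle of a lifting system of an admissible extension.
\end{prop}
\begin{proof}
Define
\[
F(x,y)(t)=c(t,x,y),\qquad t\in T\br(xy).
\]
For such $t$ we have $\br(txy)=\br(t)$, so $F(x,y)\in I_{\br(xy)}$. If $(x,y)\le(x',y')$ and $t\in T\br(xy)$, then $c(t,x,y)$ and $c(t,x',y')$ are comparable elements of $A_{\br(t)}$, hence equal. Thus $F(x,y)$ is a restriction of $F(x',y')$, that is, $F$ is order-preserving.

Since $I$ is commutative, \ref{FS1} and \ref{FS2} reduce to \eqref{I-module}. Condition \ref{FS3}, evaluated at $t\in T\br(xyz)$, is exactly the cocycle identity \eqref{cocycle-id}. So $(I,\lb,F)$ is a factor system for $c$, and Proposition~\ref{crossed-product} applies.

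For $\phi\in I_e$ put $\ve(\phi)=\phi(e)\in A_e$. Then $\ve(a\phi)=a\ve(\phi)$ for $a\in A_e$. If $\psi\in I_f$ is a restriction of $\phi$, then $\ve(\psi)=\phi(f)\le\phi(e)=\ve(\phi)$. By Lemma~\ref{admissible}, the extension $X(I,\lb,F)$ is admissible.
\end{proof}

\section{The bijection between \texorpdfstring{$\cE_\le(T,A)$}{extension classes} and \texorpdfstring{$H^3_\le(T^1,A^1)$}{cohomology classes}}\label{sec-bijection}

\begin{prop}\label{span}
Let $T$ be an inverse semigroup. Suppose that the extensions $X'$ and $X''$ have lifting systems $(\rho',F')$ and $(\rho'',F'')$ with the same cocycle $c$. Then there are an extension $X$ and morphisms $X'\leftarrow X\to X''$.
\end{prop}
\begin{proof}
Let $(N',\lb',F')$ and $(N'',\lb'',F'')$ be the associated factor systems. Put
\[
N=\bigsqcup_{e\in E}(N'_e\times N''_e),\qquad \lb_x(n',n'')=(\lb'_x(n'),\lb''_x(n'')),\qquad F=(F',F''),
\]
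and embed $A$ in $N$ diagonally. Conditions \ref{FS1} and \ref{FS2} hold coordinatewise. So does \ref{FS3}, because the same $c$ occurs in both coordinates. Thus $(N,\lb,F)$ is a factor system for $c$, and we take $X=X(N,\lb,F)$.

Writing $n=(n',n'')$ for elements of $N$, define
\[
\f_1(n)=n',\qquad \f_2([n,x])=\bt'(n')\rho'(x).
\]
Clearly $\f_1$ is a homomorphism fixing $A$. The map $\f_2$ is well defined by Lemma~\ref{basic}\ref{b1}, and it is a homomorphism by \eqref{mult-rule} and \eqref{S-mult}. For $k\in N_e$ we have
\begin{align*}
\pi'(\f_2([n,x]))&=\br(x)x=x,\\
\f_2(\bt(k))&=\bt'(k'F'(e,e)^{-1})\rho'(e)=\bt'(\f_1(k)), && \text{(by \eqref{rho(e)})}\\
\f_1({}^{[n,x]}k)&=n'\lb'_x(k')(n')^{-1}={}^{\f_2([n,x])}\f_1(k). && \text{(by \ref{CM3})}
\end{align*}
Hence $(\f_1,\f_2)$ is a morphism $X\to X'$. The second coordinate gives a morphism $X\to X''$ in the same way.
\end{proof}

\begin{thrm}\label{main}
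For every $F$-inverse monoid $T$ and every $T$-module $A$, the map
\[
\kappa:\cE_\le(T,A)\to H^3_\le(T^1,A^1)
\]
is a bijection. Moreover, $\cE_\le(T,A)=\cE(T,A)$.
\end{thrm}
\begin{proof}
By Proposition~\ref{kappa}, the map $\kappa$ is defined on all of $\cE(T,A)$. If $\kappa(X')=\kappa(X'')$, then by Lemma~\ref{one-class} the two extensions have lifting systems with the same cocycle, and by Proposition~\ref{span} they are equivalent. So $\kappa$ is injective on $\cE(T,A)$. By Proposition~\ref{realization}, it maps the subset $\cE_\le(T,A)$ onto $H^3_\le(T^1,A^1)$. Both assertions follow.
\end{proof}

\begin{rem}\label{arbitrary-T}
Call two admissible extensions \textit{admissibly equivalent} if they are joined by a chain of morphisms in which every extension is admissible. For an arbitrary inverse semigroup $T$, the map $\kappa$ is a bijection from the classes of this relation onto $H^3_\le(T^1,A^1)$. In particular, for an $F$-inverse monoid the two notions of equivalence agree on admissible extensions.
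\end{rem}
\begin{proof}
Lemma~\ref{lifting} served only to obtain an order-preserving transversal of $\pi$ and to lift order-preserving maps through $\bt$. In an admissible extension the former is given, and the latter is done by composing with an order-preserving transversal of $\bt$. So the rest of Section~\ref{sec-E-to-H} holds over any $T$ for admissible extensions and the morphisms between them. Surjectivity is Proposition~\ref{realization}.

For injectivity it suffices to check that the extension $X$ of Proposition~\ref{span} is admissible whenever $X'$ is. Let $\sigma'$ be an order-preserving transversal of $\bt'$. Then $\ve(n',n'')=n'\sigma'(\bt'(n'))^{-1}$ satisfies the hypothesis of Lemma~\ref{admissible}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Brown}
K.~S. Brown, \textit{Cohomology of Groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{CMMV}
A.~S. Cigoli, S.~Mantovani, G.~Metere and E.~M. Vitale, \textit{Fibred categorical theory of obstruction and classification of morphisms}, arXiv:2104.06362.

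\bibitem{DK2}
M.~Dokuchaev and M.~Khrypchenko, \textit{Twisted partial actions and extensions of semilattices of groups by groups}, arXiv:1602.02424.

\bibitem{DK3}
M.~Dokuchaev and M.~Khrypchenko, \textit{Partial cohomology of groups and extensions of semilattices of abelian groups}, arXiv:1705.09654.

\bibitem{DKM}
M.~Dokuchaev, M.~Khrypchenko and M.~Makuta, \textit{Inverse semigroup cohomology and crossed module extensions of semilattices of groups by inverse semigroups}, arXiv:2104.13481.

\bibitem{EM}
S.~Eilenberg and S.~Mac Lane, \textit{Cohomology theory in abstract groups. II. Group extensions with a non-abelian kernel}, Ann. of Math. (2) \textbf{48} (1947), 326--341.

\bibitem{Gerstenhaber}
M.~Gerstenhaber, \textit{On the deformation of rings and algebras. II}, Ann. of Math. (2) \textbf{84} (1966), 1--19.

\bibitem{Holt}
D.~F. Holt, \textit{An interpretation of the cohomology groups $H^n(G,M)$}, J. Algebra \textbf{60} (1979), 307--320.

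\bibitem{Huebschmann}
J.~Huebschmann, \textit{Crossed $n$-fold extensions of groups and cohomology}, Comment. Math. Helv. \textbf{55} (1980), 302--314.

\bibitem{Lausch}
H.~Lausch, \textit{Cohomology of inverse semigroups}, J. Algebra \textbf{35} (1975), 273--303.

\bibitem{Lawson}
M.~V. Lawson, \textit{Inverse Semigroups. The Theory of Partial Symmetries}, World Scientific, 1998.

\bibitem{LW}
M.~Ludewig and K.~Waldorf, \textit{Classification of adjustments on central crossed modules}, arXiv:2510.19607.

\bibitem{MacLane}
S.~Mac Lane, \textit{Cohomology theory in abstract groups. III. Operator homomorphisms of kernels}, Ann. of Math. (2) \textbf{50} (1949), 736--761.

\bibitem{Noohi}
B.~Noohi, \textit{Group cohomology with coefficients in a crossed-module}, arXiv:0902.0161.

\bibitem{Thomas}
S.~Thomas, \textit{The third cohomology group classifies crossed module extensions}, arXiv:0911.2861.

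\bibitem{Wagemann}
F.~Wagemann, \textit{On Lie algebra crossed modules}, arXiv:math/0611375.

\end{thebibliography}

\end{document}
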